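\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sp}{\mathcal{S}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Sparse domination by first passage times]{Continuous--time sparse domination by first passage times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sparse domination theorem of Domelevo and Petermichl for differentially subordinate c\`adl\`ag martingales with values in a Hilbert space. We stop each time the terms collected so far cease to dominate, so that the domination holds by definition. Sparseness then comes from one non-negative local martingale. The proof quotes no inequality for subordinate martingales, and it lowers the constant from $8$ to $4$, which is optimal. The sharp weighted $L^p$ estimate for the maximal function follows for all $1<p<\infty$ from Doob's inequality, without extrapolation.
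\end{abstract}

\maketitle

\section{Introduction}

Consider two uniformly integrable c\`adl\`ag martingales $X$ and $Y$ in a Hilbert space, with $Y$ differentially subordinate to $X$, and put $M_t=\E[\,|X_\infty| \mid \F_t]$. Domelevo and Petermichl \cite{DP} proved that
\[ Y^*=\sup_{t\ge0}|Y_t|\le 8\sum_{j=0}^\infty M_{T^j}\chi_{\{T^j<\infty\}} \]
for some stopping times $T^0\le T^1\le\dots$ that are sparse: given the past at a finite time $T^j$, the next time is finite with probability at most $\frac12$.

We show that one may simply take
\begin{equation}\label{rule}
T^0=0,\qquad T^{n+1}=\inf\Big\{t\ge T^n:\ |X_t|+|Y_t|>4\,(M_{T^0}+\dots+M_{T^n})\Big\}.
\end{equation}
A term is thus added to the sum exactly when it is needed. The domination is automatic, with constant $4$, and only sparseness has to be checked.

The main application in \cite{DP} is the estimate
\[ \|Y^*\|_{L^p(w)}\lesssim Q_p(w)^{\max\{1,\frac1{p-1}\}}\|X\|_{L^p(w)}, \]
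where $Q_p(w)$ is the $A_p$ characteristic of the weight $w$. We prove it for all $p$ at once.

\medskip

For dyadic martingale transforms and without the maximal function, the sharp weighted bound goes back to Wittwer \cite{Wit}. It was extended to non-homogeneous discrete filtrations by Thiele--Treil--Volberg \cite{TTV} and to continuous time by Domelevo--Petermichl \cite{DP1}. Ba\~nuelos--Brzozowski--Os\k{e}kowski \cite{BBO} treat $Y^*$ by a special function when $p=2$ and the paths are continuous.

The sparse approach to these estimates is due to Lacey \cite{Lac}. The proof in \cite{DP}, which also appears in Domelevo--Petermichl--\v{S}kreb \cite{DPS}, carries his recursion over to continuous time. It is the closest to ours, and the simplest earlier proof that we know in this generality. At each step it splits the jump at the stopping time by means of a random linear contraction, and builds a new pair of martingales that inherits the subordination. An induction over these pairs gives the domination. Two substantial results are imported: Wang's weak type inequality \cite{Wan} for the sparseness, and an extrapolation theorem for $p\ne2$. More recent work includes recursive dominations of discrete martingale transforms \cite{CZZ, CLR}, and finer two weight bounds for continuous--time sparse operators, obtained by Gon\c{c}alves--Lorist \cite{GL} from a testing theorem.

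\medskip

Here is what changes in the present paper. With the rule \eqref{rule} there is no sequence of auxiliary martingales, no contraction, and no induction for the domination. The jump at $T^n$ is handled by projecting $Y_{T^n}$ onto a ball. The weak type estimate that we need is proved in a few lines from optional stopping and the triangle inequality. Extrapolation is replaced by Jensen's inequality and one more use of Doob's inequality.

Several ideas are borrowed. That a weak type estimate yields sparseness is the principle of \cite{Lac, DP}. Comparing the passage times of two levels is the classical good--$\lambda$ device \cite{Bur73}; here the gap between the levels is random. Lemma \ref{lem} is a conditional form of Wang's inequality, and the local martingale in its proof is modelled on Burkholder's special function for the weak type \cite{Bur91}. The weighted estimate follows the duality scheme of Cruz-Uribe--Martell--P\'erez \cite{CMP} and of Moen \cite{Moe}, who avoided extrapolation for dyadic cubes. We combine it with the $L^1$ bound for the geometric maximal function, used in weighted theory by Hyt\"onen--P\'erez \cite{HP}, and with the conditional form of sparseness, as in \cite{CZZ, GL}.

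\section{Definitions and Main Results}

The filtered probability space $(\Omega,\F,(\F_t)_{t\ge0},\PP)$ satisfies the usual conditions. The martingales $X,Y$ are uniformly integrable and c\`adl\`ag. They take values in a separable Hilbert space $\mathbb H$, which we may regard as real. Inside a norm, $X$ stands for $X_\infty$. For a random variable $h\ge0$ we write $h_t$ for the c\`adl\`ag version of $\E[h\mid\F_t]$. The martingale
\[ M_t=\E[\,|X_\infty|\mid\F_t] \]
is denoted by $|X|_t$ in \cite{DP}. It satisfies $|X_t|\le M_t$. All left limits at time $0$ are set to zero, and $\inf\emptyset=\infty$.

\begin{definition}
$Y$ is differentially subordinate to $X$ when the process $D=[X,X]-[Y,Y]$ is non-negative and non-decreasing.
\end{definition}

We use two basic properties of the bracket: $|X|^2-[X,X]$ is a local martingale, and $\Delta[X,X]=|\Delta X|^2$. By the second one, subordination gives
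\begin{equation}\label{jump}
|\Delta X_t|^2=|\Delta Y_t|^2+\Delta D_t\ge|\Delta Y_t|^2,\qquad t\ge0 .
\end{equation}
Otherwise we need only optional stopping, Doob's $L^p$ inequality, and the fact that a non-negative local martingale with integrable initial value is a supermartingale. See \cite{DM, Met}.

\begin{definition}
Stopping times $T^0\le T^1\le\dots$, with $E_j=\{T^j<\infty\}$, form a sparse sequence if $\PP(A\cap E_{j+1})\le\frac12\PP(A)$ for all $j$ and all $A\in\F_{T^j}$ contained in $E_j$. Equivalently,
\begin{equation}\label{sparse}
\PP(E_{j+1}\mid\F_{T^j})\le\tfrac12\quad\text{on }E_j .
\end{equation}
The associated sparse operator is $\Sp(X)=\sum_{j\ge0}M_{T^j}\chi_{E_j}$.
\end{definition}

\begin{theorem}\label{thm:dom}
Let $Y$ be differentially subordinate to $X$. Then the sequence \eqref{rule} is sparse. Almost surely the sum $\Sp(X)$ has finitely many terms and
\[ Y^*\le\sup_{t\ge0}\big(|X_t|+|Y_t|\big)\le4\,\Sp(X). \]
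\end{theorem}

Now let $1<p<\infty$, $p'=\frac p{p-1}$ and $\alpha=\max\{1,\frac1{p-1}\}$.

\begin{definition}
A weight is an integrable random variable $w>0$, and its dual weight is $u=w^{-1/(p-1)}$. We write $w\in A_p$ if
\[ Q_p(w)=\sup_\tau\|w_\tau u_\tau^{p-1}\|_\infty<\infty, \]
where $\tau$ ranges over all stopping times.
\end{definition}

\begin{theorem}\label{thm:S}
For every sparse sequence, every $w\in A_p$ and every $X\in L^p(w)$,
\[ \|\Sp(X)\|_{L^p(w)}\le c_p\,Q_p(w)^\alpha\|X\|_{L^p(w)}, \]
where $c_2=8$ and $c_p=2e\,pp'$ for $p\ne2$.
\end{theorem}

\begin{theorem}\label{thm:Y}
If $Y$ is differentially subordinate to $X$ and $w\in A_p$, then
\[ \|Y^*\|_{L^p(w)}\le4c_p\,Q_p(w)^\alpha\|X\|_{L^p(w)}. \]
\end{theorem}

These constants are $O(p)$ as $p\to\infty$, like those of \cite{DP}, and they are $O(\frac1{p-1})$ as $p\to1$. For completeness we include the remaining theorem of \cite{DP}, for whose proof we claim no novelty.

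\begin{theorem}\label{thm:X}
If $w\in A_p$, then
$\|X^*\|_{L^p(w)}\le\frac{p^{p'}}{p-1}\,Q_p(w)^{\frac1{p-1}}\|X\|_{L^p(w)}$.
\end{theorem}

Section \ref{sec:sharp} shows that the constant $4$ in the bound for $Y^*$ in Theorem \ref{thm:dom} and all three exponents of $Q_p(w)$ are optimal.

\section{Sparse Domination}

We prove Theorem \ref{thm:dom}, beginning with the only estimate that it requires.

\begin{lemma}\label{lem}
Let $Y$ be differentially subordinate to $X$ and let $S$ be a stopping time. Let $v\in\mathbb H$ and $\rho\in\mathbb R$ be $\F_S$--measurable, with $|Y_S-v|\le|X_S|$ and $\rho>2M_S$ on $\{S<\infty\}$. Then on this set
\[ \PP\Big(\sup_{t\ge S}\big(|X_t|+|Y_t-v|\big)>\rho\ \Big|\ \F_S\Big)\le\frac{2M_S}\rho . \]
\end{lemma}

\begin{proof}
We work on $\{S<\infty\}$. Put $Z=Y-v$ and $\tau=\inf\{t\ge S:|X_t|+|Z_t|>\rho\}$. For $t\ge S$ define
\[ R_t=\big(|Z_t|^2+D_t-D_S\big)^{1/2},\qquad L_t=R_t^2-|X_t|^2+2\rho M_t . \]
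Then $L_S\le2\rho M_S$. From time $S$ on, $L$ is a local martingale, because up to an $\F_S$--measurable summand it equals
\[ \big(|Y|^2-[Y,Y]\big)-\big(|X|^2-[X,X]\big)-2\langle v,Y\rangle+2\rho M . \]
Since $M_t\ge|X_t|$, completing the square gives
\begin{equation}\label{square}
L_t\ge\rho^2+R_t^2-(\rho-|X_t|)^2 .
\end{equation}
For $S\le t<\tau$ we have $|X_t|\le\rho$, and so $L_t\ge0$.

Suppose that $\tau<\infty$. By right continuity,
\[ \rho\le|X_\tau|+|Z_\tau|\le|X_\tau|+R_\tau . \]
As $|X_S|+|Z_S|\le2M_S<\rho$, we have $\tau>S$. Hence $|X_{\tau-}|+|Z_{\tau-}|\le\rho$ and $\Delta D_\tau\le D_\tau-D_S$. By \eqref{jump} and the triangle inequality in $\mathbb H\oplus\mathbb R$,
\begin{align*}
|X_\tau|&\le|X_{\tau-}|+\big(|Z_\tau-Z_{\tau-}|^2+\Delta D_\tau\big)^{1/2}\\
&\le|X_{\tau-}|+|Z_{\tau-}|+R_\tau\le\rho+R_\tau .
\end{align*}
The last two displays say that $\big|\rho-|X_\tau|\big|\le R_\tau$. So $L_\tau\ge\rho^2$ by \eqref{square}.

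Thus $\rho^{-2}L_{(S+s)\wedge\tau}$ is a non-negative local martingale for $(\F_{S+s})_{s\ge0}$, with initial value at most $2M_S/\rho<1$. It is therefore a supermartingale. It is at least $1$ on $\{\tau\le S+s\}$, whence $\PP(\tau\le S+s\mid\F_S)\le2M_S/\rho$. Let $s\to\infty$.
\end{proof}

\subsection{Stopping procedure}
Write $\Lambda_{-1}=0$ and $\Lambda_n=4\sum_{j\le n}M_{T^j}\chi_{E_j}$, so that \eqref{rule} reads
\[ T^0=0,\qquad T^{n+1}=\inf\{t\ge T^n:|X_t|+|Y_t|>\Lambda_n\}. \]
These are stopping times, since $\Lambda_n$ is $\F_{T^n}$--measurable. The levels $\Lambda_n$ increase, and therefore
\begin{equation}\label{below}
|X_t|+|Y_t|\le\Lambda_{n-1}\quad\text{for all }t<T^n .
\end{equation}

\subsection{Sparseness}
Fix $n\ge0$, put $S=T^n$ and work on $E_n$. By \eqref{jump} and \eqref{below},
\[ |Y_S|\le|Y_{S-}|+|X_{S-}|+|X_S|\le\Lambda_{n-1}+|X_S| . \]
So the point $v$ of the ball $\{y:|y|\le\Lambda_{n-1}\}$ nearest to $Y_S$ satisfies $|Y_S-v|\le|X_S|$. On $E_{n+1}$ there is a time $t\ge S$ with $|X_t|+|Y_t|>\Lambda_n$, and then
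\[ |X_t|+|Y_t-v|>\Lambda_n-\Lambda_{n-1}=4M_S . \]
Apply Lemma \ref{lem} with $\rho=4M_S+\varepsilon$ and let $\varepsilon\downarrow0$. This gives \eqref{sparse}.

\subsection{Domination}
By sparseness $\PP(E_n)\le2^{-n}$, so almost surely $T^n=\infty$ for some $n$. For this $n$ we have $\Lambda_{n-1}=4\,\Sp(X)$, and \eqref{below} is the assertion of Theorem \ref{thm:dom}. \qed

\section{Maximal Function of $Y$}

Theorem \ref{thm:Y} is immediate from Theorems \ref{thm:dom} and \ref{thm:S}, so we prove Theorem \ref{thm:S}. Write $Q=Q_p(w)$. For $\sigma\in\{u,w\}$ and $h\ge0$ let
\[ h^*_\sigma=\sup_{t\ge0}\frac{(h\sigma)_t}{\sigma_t} \]
be the maximal function of $h$ for the measure $\sigma\,\mathrm d\PP$. Doob's inequality states that $\|h^*_\sigma\|_{L^q(\sigma)}\le q'\|h\|_{L^q(\sigma)}$ for $1<q<\infty$. (If $u$ is not integrable, argue on the sets $\{u_0\le k\}\in\F_0$, which exhaust $\Omega$ because $Q<\infty$.)

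Fix $g\ge0$ with $\|g\|_{L^{p'}(w)}=1$. By duality it suffices to bound $\E[\Sp(X)gw]$. Set
\[ f=|X_\infty|/u,\qquad H=f^*_u\,g^*_w\,uw . \]
We have $\|f\|_{L^p(u)}=\|X\|_{L^p(w)}$ and $uw=u^{1/p}w^{1/p'}$. The inequalities of H\"older and Doob thus give
\begin{equation}\label{H}
\E[H]\le\|f^*_u\|_{L^p(u)}\|g^*_w\|_{L^{p'}(w)}\le pp'\,\|X\|_{L^p(w)} .
\end{equation}
Put $\xi_t=M_t\,(gw)_t$. We condition on $\F_{T^j}$, use \eqref{sparse}, and recall that the sets $E_j\setminus E_{j+1}$ are disjoint:
\begin{equation}\label{form}
\E[\Sp(X)gw]=\sum_j\E[\xi_{T^j}\chi_{E_j}]\le2\sum_j\E[\xi_{T^j}\chi_{E_j\setminus E_{j+1}}]\le2\,\E[\xi^*] .
\end{equation}
It remains to compare $\xi^*$ with $H$. We have $\xi_t=a_t\,u_tw_t$, where
\[ a_t=\frac{(fu)_t}{u_t}\,\frac{(gw)_t}{w_t}\le f^*_u\,g^*_w . \]
If $p=2$, then $uw=1$ and $u_tw_t\le Q$. So $\xi^*\le QH$, which gives $c_2=8$.

For general $p$, the $A_p$ condition and the definition of $u$ show that
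\[
\begin{array}{lll}
u_tw_t\le Q^\alpha u_t^{2-p}, &\quad uw=u^{2-p} &\quad\text{if }p\ge2,\\[3pt]
u_tw_t\le Q^\alpha w_t^{2-p'}, &\quad uw=w^{2-p'} &\quad\text{if }p\le2.
\end{array}
\]
Non-positive powers are convex. In both cases Jensen's inequality therefore yields $u_tw_t\le Q^\alpha\,\E[(uw)^{1/r}\mid\F_t]^r$ for any $r>1$. Moving the $\F_t$--measurable factor $a_t$ inside the conditional expectation, we get
\[ \xi_t\le Q^\alpha\,\E[H^{1/r}\mid\F_t]^r . \]
By right continuity this holds for all $t$ simultaneously. Doob's inequality in $L^r(\PP)$ now gives $\E[\xi^*]\le(r')^rQ^\alpha\,\E[H]$, and $(r')^r\to e$ as $r\to\infty$. With \eqref{H} and \eqref{form}, this proves Theorem \ref{thm:S}. \qed

\section{Maximal Function of $X$}

Theorem \ref{thm:X} follows from Lerner's argument \cite{Ler}, as in \cite{DP}. With $f$ as above and $F=f^*_u$,
\[ |X_t|^{p-1}\le\frac Q{w_t}\Big(\frac{(fu)_t}{u_t}\Big)^{p-1}\le Q\,\frac{(F^{p-1})_t}{w_t}\le Q\,\big(F^{p-1}/w\big)^*_w . \]
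Take the supremum in $t$ and the norm in $L^{p'}(w)$, and use Doob's inequality twice:
\[ \|X^*\|_{L^p(w)}^{p-1}\le pQ\,\|F\|_{L^p(u)}^{p-1}\le pQ\,\big(p'\|X\|_{L^p(w)}\big)^{p-1}. \]
This is the claim, since $p^{1/(p-1)}p'=p^{p'}/(p-1)$. \qed

\section{Sharpness}\label{sec:sharp}

\subsection{The constant 4}
We use a variant of Burkholder's extremal example for the weak type inequality. Let $2<c<4$. The pair $(X,Y)$ starts at $(1,1)$, moves only at times $1$ and $2$, and generates the filtration. At time $1$ it jumps to $(\frac c2,\frac c2)$ with probability $\frac2c$, and otherwise to $(0,0)$, where it stays. At time $2$ it jumps from $(\frac c2,\frac c2)$ to $(0,c)$ or $(2c,-c)$, with probabilities $\frac34$ and $\frac14$. Both coordinates are martingales, $[X,X]=[Y,Y]$, $M=X$, and $\PP(Y^*=c)=\frac2c>\frac12$.

Suppose that $Y^*\le C\,\Sp(X)$ for some sparse sequence. The event $\{T^0<1\}$ has probability $0$ or $1$. It cannot be null, for then $\Sp(X)=0<Y^*$ on $\{X_1=0\}$. So $M_{T^0}=1$, and $\Sp(X)=1$ on the complement of $E_1$. This complement has probability at least $\frac12$, so it meets $\{Y^*=c\}$ with positive probability. Hence $C\ge c$, and no selection of stopping times can improve on $4$.

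\subsection{The exponents}
Their optimality is well known, and we record two short examples. Let $\zeta$ be exponential with mean $1$, and take the filtration generated by the process $\chi_{\{\zeta\le t\}}$. For $b<1$, the martingale $(e^{b\zeta})_t$ equals $e^{bt}/(1-b)$ for $t<\zeta$ and $e^{b\zeta}$ for $t\ge\zeta$. Let $0<a<1$. In both examples $Q_p(w)\to\infty$ as $a\to1$.

First take $u=X_\infty=e^{a\zeta}$. Then $X\in L^p(w)$ and $Q_p(w)\le(1-a)^{1-p}$, so that
\[ X^*=\frac{X_\infty}{1-a}\ge Q_p(w)^{\frac1{p-1}}X_\infty . \]
This settles Theorem \ref{thm:X}, and also Theorem \ref{thm:Y} for $p\le2$.

Next take $w=e^{a\zeta}$, for which $Q_p(w)\le(1-a)^{-1}$, and let
\[ Y_t=t\wedge\zeta-\chi_{\{\zeta\le t\}},\qquad X_t=\int_0^t(-1)^{\lfloor s\rfloor}\,\mathrm dY_s . \]
Then $[X,X]=[Y,Y]$, $|X_t|\le2$ and $Y^*\ge\zeta$. Under the normalised measure $w\,\mathrm d\PP/\E[w]$, the mean of $\zeta$ is $(1-a)^{-1}$. Therefore
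\[ \|Y^*\|_{L^p(w)}\ge\frac{\|1\|_{L^p(w)}}{1-a}\ge\frac12\,Q_p(w)\,\|X\|_{L^p(w)} . \]
This settles Theorem \ref{thm:Y} for $p\ge2$. By Theorem \ref{thm:dom}, the exponent in Theorem \ref{thm:S} is then optimal as well.

\begin{thebibliography}{99}

\bibitem{BBO} R. Ba\~nuelos, M. Brzozowski, and A. Os\k{e}kowski. Burkholder's function and a weighted $L^2$ bound for stochastic integrals. \emph{Proc. Amer. Math. Soc.}, 148(11): 5013--5028, 2020.

\bibitem{Bur73} D. L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.}, 1: 19--42, 1973.

\bibitem{Bur91} D. L. Burkholder. Explorations in martingale theory and its applications. \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math., 1464: 1--66, 1991.

\bibitem{CZZ} W. Chen, C. Zhang, and G. Zhang. Weighted estimation by discrete-time sparse domination on martingale spaces. arXiv:2608.25892, 2026.

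\bibitem{CLR} J. M. Conde Alonso, E. Lorist, and G. Rey. Cancellative sparse domination. arXiv:2603.08446, 2026.

\bibitem{CMP} D. Cruz-Uribe, J. M. Martell, and C. P\'erez. Sharp weighted estimates for classical operators. \emph{Adv. Math.}, 229(1): 408--441, 2012.

\bibitem{DM} C. Dellacherie and P.-A. Meyer. \emph{Probabilities and potential B}. North-Holland, Amsterdam, 1982.

\bibitem{DP} K. Domelevo and S. Petermichl. Continuous-time sparse domination. arXiv:1607.06319.

\bibitem{DP1} K. Domelevo and S. Petermichl. Differential subordination under change of law. \emph{Ann. Probab.}, 47(2): 896--925, 2019.

\bibitem{DPS} K. Domelevo, S. Petermichl, and K. A. \v{S}kreb. Continuous sparse domination and dimensionless weighted estimates for the Bakry--Riesz vector. \emph{J. Reine Angew. Math.}, 2025. arXiv:2211.10762.

\bibitem{GL} F. Gon\c{c}alves and E. Lorist. Sharp mixed $A_p$--$A_\infty$ estimates for sparse operators on filtered and nonhomogeneous measure spaces. arXiv:2609.20531, 2026.

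\bibitem{HP} T. Hyt\"onen and C. P\'erez. Sharp weighted bounds involving $A_\infty$. \emph{Anal. PDE}, 6(4): 777--818, 2013.

\bibitem{Lac} M. T. Lacey. An elementary proof of the $A_2$ bound. \emph{Israel J. Math.}, 217: 181--195, 2017.

\bibitem{Ler} A. K. Lerner. An elementary approach to several results on the Hardy--Littlewood maximal operator. \emph{Proc. Amer. Math. Soc.}, 136(8): 2829--2833, 2008.

\bibitem{Met} M. M\'etivier. \emph{Semimartingales: a course on stochastic processes}. de Gruyter, Berlin, 1982.

\bibitem{Moe} K. Moen. Sharp weighted bounds without testing or extrapolation. \emph{Arch. Math.}, 99: 457--466, 2012.

\bibitem{TTV} C. Thiele, S. Treil, and A. Volberg. Weighted martingale multipliers in the non-homogeneous setting and outer measure spaces. \emph{Adv. Math.}, 285: 1155--1188, 2015.

\bibitem{Wan} G. Wang. Differential subordination and strong differential subordination for continuous-time martingales and related sharp inequalities. \emph{Ann. Probab.}, 23(2): 522--551, 1995.

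\bibitem{Wit} J. Wittwer. A sharp estimate on the norm of the martingale transform. \emph{Math. Res. Lett.}, 7(1): 1--12, 2000.

\end{thebibliography}

\end{document}
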